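\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[A Short Proof Of Zhang's Bound]{A Short Proof Of Zhang's Bound On
Associated Primes Of Local Cohomology Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yi Zhang showed that if an ideal $I$ of $R=k[x_1,\dots,x_n]$,
$\operatorname{char}k=p>0$, has generators whose degrees add up to $d$,
then $\dim R/P\geqslant n-d$ for all
$P\in\operatorname{Ass}H^i_I(R)$. We deduce this directly from the
\v{C}ech complex by examining one leading monomial.
\end{abstract}
\maketitle

In what follows, $k$ is an arbitrary field of characteristic $p>0$ and
$R=k[x_1,\dots,x_n]$. Our purpose is to give an elementary proof of a
theorem of Zhang.

\begin{theorem}[{\cite[Theorem 1]{Z}}]\label{main}
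Let $I\subseteq R$ be generated by nonzero polynomials $f_1,\dots,f_s$,
not necessarily homogeneous, and suppose that $d=\sum_j\deg f_j<n$. Then
$\dim R/P\geqslant n-d$ for every $i$ and every associated prime $P$ of
$H^i_I(R)$.
\end{theorem}

The only earlier proof we know is the one in \cite{Z}. It enlarges the
field, reduces to a maximal ideal by linear Noether normalization and
localization, and then combines Lyubeznik's theory of $F$-modules
\cite{L} with the Frobenius duality theorem of \cite{LZZ}. The proof
below needs none of these steps. It relies on two textbook facts: the
\v{C}ech complex computes local cohomology, and $\dim R/P$ is the
transcendence degree of $R/P$ over $k$.

We keep Zhang's idea of expanding numerators of degree about $dq$ in the
monomials with exponents less than $q$, where $q$ is a large power of
$p$. The decomposition \eqref{dec} below is the familiar compatibility
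of local cohomology with Frobenius, as in \cite{L}. What we add is the
use of a leading monomial, which treats primes of all heights at once.
This is a standard device from the theory of Gr\"obner bases, and
Proposition~\ref{lead} is close in spirit to the known fact that initial
modules commute with Frobenius powers (see the proof of
\cite[Corollary 2.11]{CS}).

We need a little notation. For $u\in\mathbb N^n$ write
$x^u=x_1^{u_1}\cdots x_n^{u_n}$ and $|u|=u_1+\dots+u_n$. Let $\preceq$
be the lexicographic order on $\mathbb N^n$. Given a power $q$ of $p$,
put
$$S=k[x_1^q,\dots,x_n^q],\qquad B=\{0,\dots,q-1\}^n.$$
The monomials $x^u$ with $u\in B$ form an $S$-basis of $R$. Hence, for
any $S$-module $N$, each $\eta\in R\otimes_SN$ has a unique expression
$$\eta=\sum_{u\in B}x^u\otimes\eta_u,\qquad \eta_u\in N.$$
If $\eta\neq0$, its \emph{leading exponent} is the lexicographically
largest $u$ with $\eta_u\neq0$. The leading exponent of a nonzero
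polynomial has its usual meaning for the same order.

\begin{proposition}\label{lead}
Let $0\neq\eta\in R\otimes_SN$ and $0\neq h\in R$ have leading exponents
$a$ and $b$. If $a+b\in B$, then $h\eta\neq0$.
\end{proposition}

\begin{proof}
Write $h=\sum\lambda_vx^v$ with $\lambda_v\in k$. Then $h\eta$ is the
sum of the terms $x^{u+v}\otimes\lambda_v\eta_u$ with $u\preceq a$ and
$v\preceq b$. Such a term can contribute to the summand
$x^{a+b}\otimes N$ only if $u+v\in a+b+q\mathbb N^n$. In that case
$u+v\succeq a+b$, which forces $u=a$ and $v=b$. Therefore
$(h\eta)_{a+b}=\lambda_b\eta_a\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $P=\operatorname{ann}\eta$ with $0\neq\eta\in H^i_I(R)$.
Represent $\eta$ by a cocycle $z=(g_\sigma/f_\sigma^t)_\sigma$ of the
\v{C}ech complex $C^\bullet(f_1,\dots,f_s;R)$. Here $\sigma$ runs over
the $i$-element subsets of $\{1,\dots,s\}$,
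$f_\sigma=\prod_{j\in\sigma}f_j$, $g_\sigma\in R$ and $t\geqslant0$.

Suppose that $\dim R/P<n-d$. Then every set $T$ of $n-d$ of the
variables is algebraically dependent modulo $P$, so we may choose a
nonzero $h_T\in P\cap k[T]$. Let $c\geqslant0$ bound the degrees of the
finitely many polynomials $g_\sigma$ and $h_T$, and fix a power $q$ of
$p$ with $q\geqslant t$ and $q>(d+2)c$.

Each $f_j^q$ lies in $S$, and inverting $f_j$ is the same as inverting
$f_j^q$. Thus $C^\bullet(f_1,\dots,f_s;R)=R\otimes_SD^\bullet$, where
$D^\bullet=C^\bullet(f_1^q,\dots,f_s^q;S)$. As $R$ is free over $S$, we
obtain an identification of $R$-modules
\begin{equation}\label{dec}
H^i_I(R)=R\otimes_SN,\qquad N=H^i(D^\bullet).
\end{equation}
Explicitly, write $z=(g_\sigma f_\sigma^{q-t}/f_\sigma^q)_\sigma$ and
expand the numerators in the $S$-basis $\{x^u\}_{u\in B}$. This gives
$z=\sum_{u\in B}x^uz_u$ with cocycles $z_u\in D^i$, and $\eta_u$ is the
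class of $z_u$. Since $\deg f_\sigma\leqslant d$, the numerators have
degree at most $c+dq$, so $z_u=0$ whenever $|u|>c+dq$. The leading
exponent $a$ of $\eta$ therefore satisfies
$$|a|\leqslant c+dq<(d+1)(q-c),$$
where the second inequality is a restatement of $q>(d+2)c$.

It follows that at most $d$ of the $a_j$ are $\geqslant q-c$. Choose a
set $T$ of $n-d$ variables $x_j$ with $a_j<q-c$, and let $b$ be the
leading exponent of $h_T$. We have $b_j\leqslant c$ for $x_j\in T$ and
$b_j=0$ for the other variables, so $a+b\in B$. Proposition~\ref{lead}
gives $h_T\eta\neq0$, contradicting $h_T\in P$.
\end{proof}

Only products of $i$ generators occur in this argument, so it also
yields a bound that does not involve the remaining generators. (The
degree estimate in \cite{Z} can be sharpened in the same way.)

\begin{proposition}
Let $I\subseteq R$ be generated by nonzero polynomials $f_1,\dots,f_s$
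with $\deg f_1\geqslant\dots\geqslant\deg f_s$, and let
$0\leqslant i\leqslant s$. Then every associated prime $P$ of $H^i_I(R)$
has $\dim R/P\geqslant n-(\deg f_1+\dots+\deg f_i)$.
\end{proposition}

\begin{proof}
Put $d=\deg f_1+\dots+\deg f_i$. If $d\geqslant n$, there is nothing to
prove. Otherwise the proof of Theorem~\ref{main} applies word for word,
because it uses only that $d<n$ and that $\deg f_\sigma\leqslant d$ for
all $i$-element sets $\sigma$.
\end{proof}

Zhang also asked whether $\sum\deg f_j<n$ prevents a maximal ideal from
being associated to $R/I$ itself \cite[Question 4]{Z}. McCullough
\cite{M} showed that it does not, so $H^i_I(R)$ cannot be replaced by
$R/I$ in Theorem~\ref{main}. Finally, our proof depends on the
characteristic through the fact that $f_j^q\in S$, and it does not
address the characteristic $0$ question raised in \cite{Z}.

\end{document}
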